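\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\bbP{\mathbb P}
\newcommand\ball{\mathbb B}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\go{\omega}
\newcommand\gO{\Omega}
\newcommand\gs{\sigma}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gD{\Delta}
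\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\BV{\mathrm{BV}}
\newcommand\one{\mathbf 1}
\newcommand\var{\operatorname{var}}
\newcommand\vol{\operatorname{vol}}
\newcommand\norm[1]{\|#1\|}

\title[The multiplicative ergodic theorem without separability]
{The multiplicative ergodic theorem in non-separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the semi-invertible multiplicative ergodic theorem in arbitrary
Banach spaces, with no assumption of separability or of continuity in the
random parameter. Only the volume expansions of the products have to be
measurable. This holds for every jointly measurable cocycle on, for example,
the dual of a separable space, and the Oseledets splitting is then measurable.
As an application, we obtain the splitting in the space of functions of
bounded variation for the weighted transfer operators of measurable
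families of piecewise monotone maps, removing the usual restriction to
countably many maps. We also find their essential exponent exactly, and prove
a spectral decomposition for maps that expand on average.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\gs$ be an invertible ergodic measure-preserving transformation of a
probability space $(\gO,\cF,\bbP)$. Recall that a linear cocycle over $\gs$ is
given by bounded operators $A_\go$, $\go\in\gO$, on a Banach space $X$, and
that the multiplicative ergodic theorem concerns the products
\begin{equation}\label{product}
 A^n_\go:=A_{\gs^{n-1}\go}\dotsm A_{\gs\go}A_\go .
\end{equation}
It splits $X$ into finite-dimensional random subspaces, on each of which these
products have an exact exponential growth rate, and a remainder on which they
grow more slowly.

The theorem is due to Oseledets \cite{Oseledets} in finite dimension. It was
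extended to infinite dimension by Ruelle \cite{Ruelle}, Ma\~n\'e \cite{Mane},
Thieullen \cite{Thieullen} and Lian and Lu \cite{LL}. Splittings for
non-injective operators (the \emph{semi-invertible} case) were obtained by
Froyland, Lloyd and Quas \cite{FLQ} and Gonz\'alez-Tokman and Quas
\cite{GQ1}. Further proofs and versions are given in
\cite{Blumenthal,GQ2,Lee,GR}. Each of these results assumes one of the
following.
\begin{itemize}
\item[(A)] The space is separable.
\item[(B)] The map $\go\mapsto A_\go$ is a.e.\ a limit of simple functions in
operator norm. (This is often assumed in a topological form called
$\bbP$-continuity.)
\end{itemize}

Both conditions fail in a basic example, the transfer operators of random
piecewise monotone interval maps acting on the space $\BV$ of functions of
bounded variation. This space is not separable, and the operators of different
maps are typically far apart in norm, so (B) in effect allows only countably
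many maps. The obstacle is discussed in \cite[Section 1.1]{GQ1}, where it is
avoided by replacing $\BV$ by a separable Sobolev space, for uniformly
expanding maps with uniformly bounded $C^{1+\alpha}$ norms. Later work that
needs the splitting in $\BV$ itself assumes $\bbP$-continuity or countable
range; see \cite[condition (C0)]{DFGV} and \cite[condition (MC)]{AFGV}. As far
as we know, it has remained open whether the theorem holds without (A) and
(B), even in this example.

We show that it does. Theorem \ref{TMET} gives the full semi-invertible
theorem for operators between arbitrary Banach spaces. Apart from the usual
integrability, it assumes only that countably many real functions of $\go$,
the volume expansions of \eqref{product}, are measurable. This holds under
(B), and by Theorem \ref{Tmeas} it holds for all jointly measurable cocycles
on a class of spaces that contains the separable spaces and their duals. For
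interval maps, Theorem \ref{TBV} gives the splitting in $\BV$ and the exact
level down to which it extends. It allows uncountably many maps, infinitely
many branches, general weights and holes, and it needs no uniform bounds. For
maps that expand on average we deduce a random spectral decomposition
(Corollary \ref{CLY}).

The use of volume growth together with Kingman's theorem goes back to
\cite{Raghunathan,Ruelle}, and in Banach spaces to
\cite{LL,Blumenthal,GQ2}. In our proof, ergodic theory is applied to the
volume expansions and to nothing else. The splitting is then constructed on
each orbit separately, as a limit of projections given by an explicit formula
(Theorem \ref{Tdet}). Related deterministic results, with uniform gaps between
singular values, are found in \cite{BG,BM,QTZ}.

\begin{remark}
All spaces are real. A complex space may be regarded as a real one; the
subspaces in Theorem \ref{TMET} are characterized by growth rates, and are
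therefore complex subspaces.
\end{remark}

\section{Preliminaries}\label{Sprel}

\subsection{Volumes and determinants}

The closed unit ball of $X$ is denoted by $\ball_X$. If $E$ is a
finite-dimensional normed space, $\vol_E$ is the Haar measure on $E$ with
$\vol_E(\ball_E)=1$. For a bounded operator $A:X\to Y$ and $k\ge1$, let
\begin{equation}\label{Vk}
 V_k(A):=\sup\bigl\{\vol_{AE}(A\ball_E):E\subseteq X,\
 \dim E=\dim AE=k\bigr\},
\end{equation}
with $\sup\varnothing=0$, and let $V_0(A):=1$. Then $V_1(A)=\norm A$,
$V_k(A)\le\norm A^k$ and $V_k(BA)\le V_k(B)V_k(A)$. If
$\norm{Ax}\ge c\norm x$ on some $k$-dimensional subspace, then
$V_k(A)\ge c^k$.

A \emph{$k$-frame} in $X$ is a linear map $x:\R^k\to X$ taking the standard
basis to vectors $x_1,\dots,x_k\in\ball_X$. A \emph{$k$-coframe} on $Y$ is a
map $\phi=(\phi_1,\dots,\phi_k):Y\to\R^k$ with $\phi_i\in\ball_{Y^*}$. Thus
$\phi Ax$ is a $k\times k$ matrix. We define, cf.\ \cite{GQ2},
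\begin{equation}\label{Dk}
 \gD_k(A):=\sup_{x,\phi}|\det(\phi Ax)|,\qquad \gD_0(A):=1.
\end{equation}

The first lemma is the maximal volume principle of matrix approximation
\cite{GoTy}, stated for Banach spaces.

\begin{lemma}\label{Lmaxvol}
Let $B:X\to Y$, and let $x$ and $\phi$ be a $k$-frame and a $k$-coframe such
that $M:=\phi Bx$ is invertible. Then $H:=xM^{-1}\phi$ satisfies
\begin{equation}\label{maxvol}
 \norm H\le \frac{k^2\gD_{k-1}(B)}{|\det M|},\qquad
 \norm{B-BHB}\le\frac{\gD_{k+1}(B)}{|\det M|}.
\end{equation}
\end{lemma}

\begin{proof}
By Cramer's rule, the entries of $M^{-1}$ have absolute values at most
$\gD_{k-1}(B)/|\det M|$, which gives the first bound. The second holds
because, for $v\in\ball_X$ and $\psi\in\ball_{Y^*}$,
\[
 \det\begin{pmatrix}M&\phi Bv\\ \psi Bx&\psi Bv\end{pmatrix}
 =\det M\cdot\psi(Bv-BHBv). \qedhere
\]
\end{proof}

We shall use Auerbach's lemma: a finite-dimensional normed space has a basis
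of unit vectors whose coordinate functionals also have norm 1.

\begin{lemma}\label{Lvol}
Let $B:X\to Y$ be bounded and let $k\ge1$.
\begin{enumerate}
\item $\gD_k(B)/k!\le V_k(B)\le k!\,\gD_k(B)$.
\item If $F\subseteq X$ has codimension at most $k$, then
$\gD_{k+1}(B)\le(k+1)^2\gD_k(B)\norm{B|_F}$.
\item $\gD_{k+1}(B)\gD_{k-1}(B)\le(k+1)^2\gD_k(B)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $\dim E=\dim BE=k$, and identify both spaces with $\R^k$ by Auerbach
bases. Their unit balls lie between those of $\ell^1_k$ and $\ell^\infty_k$,
and thus have Lebesgue measure between $2^k/k!$ and $2^k$. By the Hahn--Banach
theorem, the matrix of $B|_E$ has the form $\phi Bx$. Hence
$\vol_{BE}(B\ball_E)\le k!\,\gD_k(B)$.

Conversely, let $M=\phi Bx$ be invertible and let $E$ be the range of $x$.
Then $\phi B\ball_E$ has Lebesgue measure at least $|\det M|2^k/k!$, and
$\phi\ball_{BE}$ has measure at most $2^k$. Thus $V_k(B)\ge|\det M|/k!$.

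(ii): Let $x,\phi,M,H$ be as in Lemma \ref{Lmaxvol}, with $k+1$ in place of
$k$. The range of $x$ contains a unit vector $v\in F$, and $v=HBv$. Hence
$1\le\norm H\,\norm{B|_F}$, and we use \eqref{maxvol}.

(iii): For $k=1$, take $F=X$ in (ii). For $k\ge2$, use Lemma \ref{Lmaxvol}
with $k-1$ in place of $k$, and let $F:=\ker(\phi B)$. On $F$ we have
$B=B-BHB$, so $\norm{B|_F}\le\gD_k(B)/|\det M|$. Insert this in (ii) and take
the supremum of $|\det M|$.
\end{proof}

We need Lemma \ref{Lmaxvol} also when $B$ is the middle factor of a product.
The point is that the outer factors then enter only through $\gD_k$.

\begin{lemma}\label{Lthree}
Let $A:X'\to X$, $B:X\to Y$ and $C:Y\to Y'$ be bounded. Let $x$ be a $k$-frame
in $X'$ and $\phi$ a $k$-coframe on $Y'$ such that $M:=\phi CBAx$ is
invertible, and put
\[
 H:=AxM^{-1}\phi C,\qquad q:=\gD_k(A)\gD_k(C)/|\det M|.
\]
Then $\norm H\le k^2q\,\gD_{k-1}(B)$ and $\norm{B-BHB}\le q\,\gD_{k+1}(B)$.
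\end{lemma}

\begin{proof}
The map $Ax$ is injective. Let $e$ be the frame given by an Auerbach basis of
its range, and extend the coordinate functionals to a coframe $e^*$ on $X$.
Then $Ax=eS$ with $S:=e^*Ax$, and $|\det S|\le\gD_k(A)$.

Similarly, $\phi C$ is surjective. The coordinate functionals of an Auerbach
basis of $Y/\ker(\phi C)$ form a coframe $\eta$ on $Y$, and $\phi C=R\eta$ for
a matrix $R$. For any $\eps>0$, the basis lifts to $y:\R^k\to Y$ with
$\eta y=\Id$ and $\norm{y_j}\le1+\eps$. Since $R=\phi Cy$, we obtain
$|\det R|\le\gD_k(C)$ by letting $\eps\to0$.

With $M_0:=\eta Be$ we have $M=RM_0S$. Hence $H=eM_0^{-1}\eta$ and
$1/|\det M_0|\le q$, and Lemma \ref{Lmaxvol} applies.
\end{proof}

\subsection{Further notation}

Let $\cW_N:=\{(s,t)\in\Z^2:-N\le s\le t\le N\}$. A sequence $(K_N)$ is
\emph{subexponential} if $1\le K_1\le K_2\le\dotsb$ and $\log K_N=o(N)$. For
non-negative functions of integers $s\le t$, we write $u(s,t)\lesssim v(s,t)$
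if there is a subexponential sequence such that $u\le K_Nv$ on $\cW_N$ for
every $N\ge1$.

For an operator $A$ on $X$, $\chi(A)$ is the infimum of all $\rho$ such that
$A\ball_X$ can be covered by finitely many balls of radius $\rho$. Note that
$\chi(BA)\le\chi(B)\chi(A)$.

We assume, as we may, that $(\gO,\cF,\bbP)$ is complete.

\section{Splitting a sequence of operators}\label{Sdet}

There is no randomness in this section. Let $X_t$, $t\in\Z$, be Banach spaces
and $A_t:X_t\to X_{t+1}$ bounded operators. For $s\le t$, let
$A_{s,t}:=A_{t-1}\dotsm A_s$, with $A_{t,t}=\Id$.

\begin{definition}\label{Dsplit}
Let $\alpha>\beta$ be real. An \emph{$(\alpha,\beta)$-splitting} is a family
of bounded operators $H_{s,t}:X_t\to X_s$, $s\le t$, such that, for
$r\le s\le t$,
\begin{equation}\label{alg}
 H_{r,t}A_{s,t}=H_{r,s},\qquad A_{r,s}H_{r,t}=H_{s,t},\qquad
 H_{r,s}H_{s,t}=H_{r,t},
\end{equation}
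and, with $P_t:=H_{t,t}$ and $Q_t:=\Id-P_t$,
\begin{equation}\label{rates}
 \norm{H_{s,t}}\lesssim e^{-\alpha(t-s)},\qquad
 \norm{A_{s,t}Q_s}\lesssim e^{\beta(t-s)}.
\end{equation}
\end{definition}

By \eqref{alg}, $P_t$ is a projection, $H_{s,t}A_{s,t}=P_s$ and
$A_{s,t}H_{s,t}=P_t$. Hence $A_{s,t}P_s=P_tA_{s,t}$, the operator $A_{s,t}$
maps the range of $P_s$ bijectively onto the range of $P_t$, and $H_{s,t}$ is
$P_t$ followed by the inverse of this bijection. A splitting is thus an
exponential dichotomy with subexponential constants, and it is determined by
its projections.

\begin{theorem}\label{Tdet}
Let $k\ge1$, and let $\gL$ and $\alpha>\beta$ be real. Suppose that
\begin{gather}
 V_k(A_{s,t})\lesssim e^{\gL(t-s)},\qquad
 \log V_k(A_{-N,N})=2N\gL+o(N),\label{h1}\\
 V_{k-1}(A_{s,t})\lesssim e^{(\gL-\alpha)(t-s)},\qquad
 V_{k+1}(A_{s,t})\lesssim e^{(\gL+\beta)(t-s)}.\label{h2}
\end{gather}
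Then there is a unique $(\alpha,\beta)$-splitting, and its projections have
rank $k$. Moreover, let $x^N$ and $\phi^N$ be any $k$-frames and $k$-coframes
such that $M_N:=\phi^NA_{-N,N}x^N$ satisfies
\begin{equation}\label{half}
 |\det M_N|\ge\tfrac12\gD_k(A_{-N,N}).
\end{equation}
Then, with convergence in operator norm,
\begin{equation}\label{formula}
 P_t=\lim_{N\to\infty}A_{-N,t}\,x^NM_N^{-1}\phi^NA_{t,N}.
\end{equation}
\end{theorem}

The proof uses two lemmas that compare different splittings.

\begin{lemma}\label{Lnest}
Let $H$ be an $(\alpha,\beta)$-splitting and $H'$ an
$(\alpha',\beta')$-splitting, where $\alpha>\beta'$. Then
$P_tP'_t=P'_tP_t=P_t$. If also $\alpha'>\beta$, then $H=H'$.
\end{lemma}

\begin{proof}
For $N\ge|t|$ we have
\[
 P_tQ'_t=H_{t,N}A_{t,N}Q'_t,\qquad Q'_tP_t=A_{-N,t}Q'_{-N}H_{-N,t}.
\]
By \eqref{rates}, both right-hand sides tend to 0 as $N\to\infty$. This proves
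the first claim, and the second follows by symmetry.
\end{proof}

\begin{lemma}\label{Ldiff}
Suppose that $H$ and $H'$ both satisfy \eqref{alg} for indices in $[-N,N]$.
Then, for $(s,t)\in\cW_N$,
\begin{align}
 H_{s,t}-H'_{s,t}&=H_{s,N}A_{t,N}Q'_t-A_{-N,s}Q_{-N}H'_{-N,t},\label{d1}\\
 A_{s,t}(Q'_s-Q_s)&=H_{t,N}A_{s,N}Q'_s-A_{-N,t}Q_{-N}H'_{-N,s}.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{d1} is $H_{s,t}Q'_t-Q_sH'_{s,t}$. This equals
the left-hand side, since $H_{s,t}P'_t=H_{s,t}A_{s,t}H'_{s,t}=P_sH'_{s,t}$.
The right-hand side of \eqref{d2} is $A_{s,t}(P_sQ'_s-Q_sP'_s)$, and
$P_sQ'_s-Q_sP'_s=Q'_s-Q_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdet}]
By \eqref{h1}, $V_k(A_{-N,N})>0$ for large $N$, and then for all $N$ by
submultiplicativity. Thus $M_N$ is invertible. Define, for $(s,t)\in\cW_N$,
\begin{equation}\label{HN}
 H^N_{s,t}:=A_{-N,s}\,x^NM_N^{-1}\phi^NA_{t,N}.
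\end{equation}
These operators satisfy \eqref{alg}: the first two identities are immediate,
and the third holds because $\phi^NA_{s,N}A_{-N,s}x^N=M_N$. Let $P^N_t$ and
$Q^N_t$ be the corresponding projections; $P^N_t$ has rank $k$.

Apply Lemma \ref{Lthree} with $A=A_{-N,s}$, $B=A_{s,t}$ and $C=A_{t,N}$. Then
$H=H^N_{s,t}$ and $B-BHB=A_{s,t}Q^N_s$. By \eqref{h1}, \eqref{half} and Lemma
\ref{Lvol}(i), we have $q\le e^{-\gL(t-s)+o(N)}$, uniformly on $\cW_N$.
Together with \eqref{h2}, this gives a subexponential sequence $(C_N)$ such
that, on $\cW_N$,
\begin{equation}\label{finite}
 \norm{H^N_{s,t}}\le C_Ne^{-\alpha(t-s)},\qquad
 \norm{A_{s,t}Q^N_s}\le C_Ne^{\beta(t-s)}.
\end{equation}

Next, apply Lemma \ref{Ldiff} to $H^N$ and $H^{N+1}$, and let
$\gamma:=\alpha-\beta>0$. Each term on the right in \eqref{d1} and \eqref{d2}
is a product of two operators estimated in \eqref{finite}. Multiplying the
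bounds, we find that both
\[
 e^{\alpha(t-s)}\norm{H^N_{s,t}-H^{N+1}_{s,t}}
 \quad\text{and}\quad
 e^{-\beta(t-s)}\norm{A_{s,t}(Q^{N+1}_s-Q^N_s)}
\]
are at most $C_{N+1}^2\bigl(e^{-\gamma(N-t)}+e^{-\gamma(N+s)}\bigr)$. If
$(s,t)\in\cW_n$ and $N\ge n$, this is at most $2C_{N+1}^2e^{-\gamma(N-n)}$,
which is summable in $N$. Hence $H^N_{s,t}$ converges in norm to an operator
$H_{s,t}$, and \eqref{alg} holds in the limit. Summing over $N\ge n$ and using
\eqref{finite} for $N=n$, we obtain \eqref{rates} on $\cW_n$ with the constant
\[
 K_n:=C_n+2\sum_{j=0}^\infty C_{n+j+1}^2e^{-\gamma j}.
\]
For $0<\eps<\gamma/2$ we have $C_N=O(e^{\eps N})$ and thus
$K_n=O(e^{2\eps n})$, so $(K_n)$ is subexponential.

Two projections at distance less than 1 have the same rank, since each is
injective on the range of the other. Hence $P_t$ has rank $k$. Uniqueness
follows from Lemma \ref{Lnest}.
\end{proof}

\section{The multiplicative ergodic theorem}\label{SMET}

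Let $X_\go$, $\go\in\gO$, be arbitrary Banach spaces, and let
$A_\go:X_\go\to X_{\gs\go}$ be bounded operators. No measurable structure on
the spaces is given. We assume that
\begin{gather}
 \go\mapsto V_k(A^n_\go)\text{ is measurable for all }k,n\ge1,
 \tag{M}\label{M}\\
 \E\log^+\norm{A_\go}<\infty.\tag{I}\label{I}
\end{gather}
By Kingman's subadditive ergodic theorem \cite{Kingman}, a.s.,
\begin{equation}\label{Lambda}
 \frac1n\log V_k(A^n_\go)\to
 \gL_k:=\inf_{n\ge1}\frac1n\E\log V_k(A^n_\go)\in[-\infty,\infty).
\end{equation}
Here $\gL_0=0$, and Lemma \ref{Lvol} yields $\gL_{k+1}\le\gL_k+\gL_1$ and
$\gL_{k+1}+\gL_{k-1}\le2\gL_k$. Let $\mu_k:=\gL_k-\gL_{k-1}$ if
$\gL_k>-\infty$, and $\mu_k:=-\infty$ otherwise. Then
$\mu_1\ge\mu_2\ge\dotsb$, and we define the \emph{essential exponent} by
\begin{equation}\label{kappa}
 \kappa:=\lim_{k\to\infty}\mu_k=\lim_{k\to\infty}\gL_k/k.
\end{equation}
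Let $\gl_1>\gl_2>\dotsb$ be the distinct values $\mu_k$ that exceed $\kappa$,
let $d_1,d_2,\dots$ be their (finite) multiplicities, and let
$r\in\{0,1,\dots,\infty\}$ be their number. If $r<\infty$, put
$\gl_{r+1}:=\kappa$. With $k_i:=d_1+\dots+d_i$, we thus have
$\mu_{k_i}=\gl_i$ and $\mu_{k_i+1}=\gl_{i+1}$.

\begin{theorem}\label{TMET}
Assume \eqref{M} and \eqref{I}. There is an invariant set $\gO_0$ of
probability $1$ such that, for every $\go\in\gO_0$ and every integer $i$ with
$1\le i\le r$, there are closed subspaces $E_i(\go)$ and $F_i(\go)$ of
$F_0(\go):=X_\go$ with the following properties.
\begin{enumerate}
\item $F_{i-1}(\go)=E_i(\go)\oplus F_i(\go)$ and $\dim E_i(\go)=d_i$.
\item $A_\go E_i(\go)=E_i(\gs\go)$ and
$A_\go F_i(\go)\subseteq F_i(\gs\go)$.
\item $\frac1n\log\norm{A^n_\go x}\to\gl_i$ as $n\to\pm\infty$, uniformly for
unit vectors $x\in E_i(\go)$. (For $n<0$ we invert the bijections in
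\textup{(ii)}.)
\item $\frac1n\log\norm{A^n_\go|_{F_i(\go)}}\to\gl_{i+1}$ as $n\to\infty$.
\item The projection $P_i(\go)$ onto $E_1(\go)\oplus\dots\oplus E_i(\go)$
along $F_i(\go)$ satisfies $\frac1n\log\norm{P_i(\gs^n\go)}\to0$ as
$n\to\pm\infty$.
\end{enumerate}
The subspaces are uniquely determined by \textup{(i)--(iv)}.
\end{theorem}

Consequently, every $x\in F_{i-1}(\go)\setminus F_i(\go)$ has growth rate
exactly $\gl_i$, and a vector lying in all $F_i(\go)$ has upper growth rate at
most $\kappa$. The null set does not depend on $x$.

\begin{proof}
Let $\gO_0$ be an invariant set of probability 1 on which \eqref{Lambda} and
the conclusions of Lemma \ref{Lking} in the appendix hold, with
$f_n=\log V_k(A^n_\go)$, for every $k$. Fix $\go\in\gO_0$ and let
$A_t:=A_{\gs^t\go}$.

Given $i$, take $k:=k_i$, $\gL:=\gL_k$, $\alpha:=\gl_i$ and any real
$\beta\in[\gl_{i+1},\gl_i)$. Then $\gL$ is finite, $\gL_{k-1}=\gL-\alpha$ and
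$\gL_{k+1}\le\gL+\beta$. Hence Lemma \ref{Lking} gives
\eqref{h1}--\eqref{h2}, and Theorem \ref{Tdet} yields a splitting $H^i$ with
projections $P^i_t$ of rank $k_i$. By Lemma \ref{Lnest}, it does not depend on
$\beta$. Define $P_i(\go):=P^i_0$. A shift of a splitting is a splitting of
the shifted sequence, so uniqueness gives $P^i_t=P_i(\gs^t\go)$.

Put $P_0:=0$. By Lemma \ref{Lnest}, $P_{i-1}P_i=P_iP_{i-1}=P_{i-1}$. Let $F_i$
be the kernel of $P_i$, and $E_i$ the range of the projection $P_i-P_{i-1}$.
Then (i) and (ii) hold, and (v) follows from \eqref{rates} with $s=t$, since
$\norm{P_i}\ge1$.

If $x\in E_i(\gs^s\go)$, then $x=H^i_{s,t}A_{s,t}x$ and
$A_{s,t}x=A_{s,t}Q^{i-1}_sx$, where $Q^0_s:=\Id$. Furthermore,
$\norm{A_{s,t}Q^{i-1}_s}\lesssim e^{\gl_i(t-s)}$; for $i>1$ this is
\eqref{rates}, and for $i=1$ it is Lemma \ref{Lking} for $V_1$. Hence there is
a subexponential sequence such that, for $(s,t)\in\cW_N$ and all such $x$,
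\[
 K_N^{-1}\norm x\le e^{-\gl_i(t-s)}\norm{A_{s,t}x}\le K_N\norm x.
\]
Taking $s=0$ or $t=0$ gives (iii).

In (iv), the upper bound follows from \eqref{rates}, since $\beta$ is
arbitrary. The lower bound follows from Lemma \ref{Lvol}(ii) and
\eqref{Lambda}, since $F_i$ has codimension $k_i$.

Finally, suppose that $E'_i$ and $F'_i$ also satisfy (i)--(iv). Vectors
outside $F_i$ have growth rate at least $\gl_i$, so $F'_i\subseteq F_i$, and
equality follows by comparing codimensions. If $x\in E'_i(\go)$, then
$x=A_{-n,0}x_n$ with $\norm{x_n}\le e^{-\gl_in+o(n)}$, and so
$Q^i_0x=A_{-n,0}Q^i_{-n}x_n\to0$. Thus $P_ix=x$ and $P_{i-1}x=0$. This shows
that $E'_i\subseteq E_i$, and the dimensions are equal.
\end{proof}

The splitting cannot be continued below $\kappa$: by Lemma \ref{Lvol}(ii),
for $\go\in\gO_0$ the norm of $A^n_\go$ on any subspace of finite codimension
has lower growth rate at least $\kappa$. The earlier theorems are usually
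stated down to the \emph{index of compactness}
$\lim\frac1n\log\chi(A^n_\go)$. The next proposition, which uses a covering
argument familiar from \cite{LL,Blumenthal}, shows that Theorem \ref{TMET}
reaches at least as far.

\begin{proposition}\label{Pchi}
Assume \eqref{M} and \eqref{I}. Let $n\ge1$ and suppose that
$\chi(A^n_\go)\le\rho(\go)$, where $\rho$ is measurable and
$\E\log^+\rho<\infty$. Then $\kappa\le\frac1n\E\log\rho$.
\end{proposition}

\begin{proof}
Suppose that $A\ball_X$ is covered by $L$ balls of radius $a$. Each of them
meets a subspace $AE$ within a ball in $AE$ of radius $2a$, so
$V_k(A)\le L(2a)^k$. Hence $\limsup_kV_k(A)^{1/k}\le2\chi(A)$. Since also
$V_k(A)^{1/k}\le\norm A$, Fatou's lemma gives
\[
 n\kappa\le\limsup_{k\to\infty}\frac1k\E\log V_k(A^n_\go)
 \le\log2+\E\log\rho.
\]
Now replace $n$ by $mn$ and $\rho$ by $\prod_{j=0}^{m-1}\rho\circ\gs^{jn}$,
and let $m\to\infty$.
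\end{proof}

The following example shows that \eqref{M} cannot be replaced by the
measurability of $\go\mapsto A^n_\go x$ for each fixed $x$ and $n$.

\begin{example}\label{Ebad}
Let $\gs$ be an irrational rotation of the circle $\gO$, and let
$X=\ell^2(\gO)$, with standard basis $(e_\go)$. Fix $a_j\in\{1,2\}$, $j\in\Z$,
such that $\frac1n\sum_{j=1}^n\log a_j$ does not converge. Choose one point
$\go_0$ on each orbit and let $a(\gs^j\go_0):=a_j$. Define
$A_\go x:=a(\go)x(\go)e_{\gs\go}$. For $n\ge1$, the function
$\go\mapsto A^n_\go x$ vanishes outside a countable set, and is thus
measurable. However, $\frac1n\log\norm{A^n_\go}$ converges for no $\go$.
\end{example}

\section{Measurability}\label{Smeas}

We now let all $X_\go$ be the same space $X$, and verify \eqref{M}. When $X$
is not separable, the Borel $\gs$-field of the norm topology is too large to
be useful, and we use a smaller one.

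Suppose that $\psi_1,\psi_2,\dots\in\ball_{X^*}$ satisfy
$\norm x=\sup_j|\psi_j(x)|$ for all $x$, and that the image of $X$ under
$x\mapsto(\psi_j(x))_j$ is an analytic subset of $\R^\N$. Following
\cite{GoTa}, we then call $X$ \emph{representable}. We equip it with the
$\gs$-field $\cX$ generated by the $\psi_j$. The norm and the vector space
operations are then measurable.

\begin{example}\label{Etwo}
Say that a Banach space $X$ is a \emph{two-norm space} in $W$ if it is a
linear subspace of a separable Banach space $W$, and $\ball_X$ is closed and
bounded in $W$. By the Hahn--Banach theorem and the Lindel\"of property,
$\ball_X=\{w\in W:\sup_j|\psi_j(w)|\le1\}$ for some sequence $\psi_j\in W^*$.
The map $(\psi_j)_j:W\to\R^\N$ is continuous and injective, and $X$ is an
$F_\gs$ set in $W$. By the Lusin--Suslin theorem, $X$ is representable and
$\cX$ is the trace on $X$ of the Borel $\gs$-field of $W$.

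This covers separable spaces ($W=X$), H\"older spaces on a cube, and
$L^\infty$ and $\BV$ on a cube of any dimension ($W=L^1$). It also covers the
dual of any separable space $Y$: take $(y_j)$ dense in $\ball_Y$ and embed
$Y^*$ in $\ell^2$ by $x\mapsto(2^{-j}x(y_j))_j$.
\end{example}

\begin{example}
The space $D([0,1]^m)$ with the supremum norm is representable, with $\psi_j$
the evaluations at rational points. Indeed, these generate the Borel
$\gs$-field of the Skorohod topology, which is Polish; see \cite{Neuhaus} and
\cite[Section 5]{Janson}.
\end{example}

\begin{theorem}\label{Tmeas}
Let $X$ be representable, and suppose that $(\go,x)\mapsto A_\go x$ is
measurable from $\cF\otimes\cX$ to $\cX$. Then \eqref{M} holds. If also
\eqref{I} holds, then the maps $(\go,x)\mapsto P_i(\go)x$ in Theorem
\ref{TMET} are measurable, and each $E_i(\go)$ has a basis that is a
measurable function of $\go$.
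\end{theorem}

We use the projection and selection theorems
\cite[Theorems III.22 and III.23]{CV}. They say that if $S$ is an analytic
subset of a Polish space and $G\subseteq\gO\times S$ is product measurable,
then the projection of $G$ on $\gO$ belongs to the complete $\gs$-field $\cF$,
and $G$ contains the graph of a measurable function defined on this
projection. In particular, the supremum over $S$ of a measurable function on
$\gO\times S$ is measurable.

\begin{proof}
By composition, $(\go,x)\mapsto A^n_\go x$ is measurable. For
$x=(x_1,\dots,x_k)\in X^k$, let
\begin{equation}\label{w}
 w(x):=\operatorname{Leb}\Bigl\{u\in\R^k:
 \Bigl\|\sum_ju_jx_j\Bigr\|\le1\Bigr\}\in(0,\infty].
\end{equation}
This function is measurable by Tonelli's theorem, and it is finite exactly
when the $x_j$ are linearly independent. Since
\begin{equation}\label{Vw}
 V_k(A)=\sup\bigl\{w(x)/w(Ax_1,\dots,Ax_k):x\in X^k,\ w(x)<\infty\bigr\},
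\end{equation}
the projection theorem gives \eqref{M}.

The supremum in \eqref{Dk} does not change if each $\phi_i$ is restricted to
the set $\{\psi_j\}$. Indeed, with everything else fixed, the determinant
equals $\phi_i(y)$ for some vector $y$, so the rows can be replaced one at a
time with an arbitrarily small loss. Hence $\gD_k(A^{2N}_{\gs^{-N}\go})$ is
measurable, and the selection theorem with $S=\ball_X^k\times\N^k$ gives
measurable choices of $x^N$ and $\phi^N=(\psi_{j_1},\dots,\psi_{j_k})$
satisfying \eqref{half}. By \eqref{formula}, $(\go,x)\mapsto P_i(\go)x$ is
then a pointwise limit of measurable maps.

Finally, a measurable basis is obtained by selecting from the set of
$(\go,x)\in\gO_0\times X^{d_i}$ such that $w(x)<\infty$ and
$(P_i(\go)-P_{i-1}(\go))x_j=x_j$ for all $j$.
\end{proof}

\begin{remark}
By \eqref{Vw}, $V_k$ is lower semicontinuous in the operator norm, on any
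Banach space. Hence \eqref{M} holds also under condition (B) in Section
\ref{S:intro}.
\end{remark}

For a two-norm space, it suffices to check measurability in the weak norm, one
vector at a time. The second part of the next result is the usual consequence
of a Lasota--Yorke inequality, cf.\ \cite[Lemma C.5]{GQ1}.

\begin{corollary}\label{Ctwo}
Let $X$ be a two-norm space in $W$. Let $A_\go$ be bounded operators on $W$
that restrict to bounded operators on $X$ satisfying \eqref{I}, and suppose
that $\go\mapsto A_\go x\in W$ is Borel measurable for each $x\in X$. Then the
conclusions of Theorems \ref{TMET} and \ref{Tmeas} hold in $X$.

Suppose further that $\ball_X$ is compact in $W$ and that, for some $n$,
\[
 \norm{A^n_\go x}\le a(\go)\norm x+b(\go)\norm x_W,\qquad x\in X,
\]
where $a,b\ge0$ are finite, $a$ is measurable and $\E\log^+a<\infty$. Then
$\kappa\le\frac1n\E\log a$.
\end{corollary}

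\begin{proof}
Give $X$ the separable metric of $W$. Then $A_\go x$ is measurable in $\go$
and continuous in $x$, hence jointly measurable, and Theorem \ref{Tmeas}
applies.

Iterating the inequality gives one of the same form for $A^{mn}_\go$, with $a$
replaced by $a_m:=\prod_{j=0}^{m-1}a\circ\gs^{jn}$. Taking finite $\eps$-nets
in $\ball_X$ for the norm of $W$, we see that
$\chi(A^{mn}_\go)\le2a_m(\go)$. Apply Proposition \ref{Pchi} and let
$m\to\infty$.
\end{proof}

\section{Markov operators}\label{Smarkov}

In this section, $X\ne\{0\}$ is a two-norm space in a separable space
$L^1(\nu)$, and $|f|\in X$ whenever $f\in X$. An operator on $X$ is
\emph{Markov} if it is positive and preserves $\int f\,d\nu$; it is then a
contraction for $\norm\cdot_1$.

The next theorem is a random version of the spectral decompositions in
\cite{HK,Rychlik,LLY}. See \cite{NNT} for asymptotic periodicity of cocycles,
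and \cite{Buzzi} for the finiteness of the number of ergodic absolutely
continuous invariant measures of random Lasota--Yorke maps.

\begin{theorem}\label{Tmarkov}
Let $A_\go$ be Markov operators that are jointly measurable as in Theorem
\ref{Tmeas} and satisfy \eqref{I}, and suppose that $\kappa<0$. Then $r\ge1$
and $\gl_1=0$. With $d:=d_1$, there are measurable maps
$h_1,\dots,h_d:\gO\to X$ and a random permutation $\pi_\go$ of
$\{1,\dots,d\}$ such that the following hold a.s.
\begin{enumerate}
\item $h_1(\go),\dots,h_d(\go)$ are probability densities with disjoint
supports, and they span $E_1(\go)$.
\item $A_\go h_j(\go)=h_{\pi_\go(j)}(\gs\go)$.
\item $P_1(\go)$ is Markov, and
$\frac1n\log\norm{A^n_\go-A^n_\go P_1(\go)}\to\gl_2<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\norm f_1\le C\norm f$ for some constant $C$. If $f\in X$ is a
probability density, then $\norm{A^n_\go f}\ge1/C$. Hence $\mu_1\ge0>\kappa$,
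so $r\ge1$ and $\gl_1\ge0$. Write $E=E_1$ and $P=P_1$.

We first show that $A_\go:E(\go)\to E(\gs\go)$ is a.s.\ an isometry for
$\norm\cdot_1$. Let $J(\go)\in(0,1]$ be the factor by which it multiplies
volume, when the $L^1$ unit balls of both spaces are given volume 1. Using a
measurable basis, and \eqref{w} with the norm $\norm\cdot_1$, we see that $J$
is measurable. By the projection theorem, so is
\[
 c(\go):=\min\{\norm f_1:f\in E(\go),\ \norm f=1\}>0.
\]
By Theorem \ref{TMET}(iii),
$\norm{A^n_\go f}_1\ge c(\gs^n\go)e^{n\gl_1-o(n)}\norm f_1$, uniformly for
$f\in E(\go)$. Therefore
\[
 \frac1n\sum_{j=0}^{n-1}\log J(\gs^j\go)
 \ge d\Bigl(\gl_1+\frac1n\log c(\gs^n\go)-o(1)\Bigr).
\]
By recurrence, $\limsup_nc(\gs^n\go)>0$ a.s., so the ergodic theorem gives
$0\ge\E\log J\ge d\gl_1\ge0$. Thus $\gl_1=0$ and $J=1$ a.s. A closed subset of
a unit ball that has full volume is the whole ball, and the claim follows.

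By Theorem \ref{TMET}(iv), the limit in (iii) holds; in particular,
$A^n_\go(f-Pf)\to0$ for every $f\in X$. Hence $\int Pf\,d\nu=\int f\,d\nu$ and
\[
 \norm{Pf}_1=\lim_{n\to\infty}\norm{A^n_\go Pf}_1
 =\lim_{n\to\infty}\norm{A^n_\go f}_1\le\norm f_1.
\]
For $f\ge0$ this gives $\norm{Pf}_1\le\int Pf\,d\nu$, so $Pf\ge0$. This proves
(iii).

If $f\in E(\go)$, then $P|f|\ge|f|$, and the two sides have the same integral;
thus $|f|\in E(\go)$. Hence $E(\go)$ is a finite-dimensional sublattice of
$L^1(\nu)$, and so it has a basis of probability densities with disjoint
supports. These are the vertices of the simplex
$\{f\in E(\go):\int f\,d\nu=\norm f_1=1\}$. The operator $A_\go$ maps this
simplex onto the one at $\gs\go$, and hence maps vertices to vertices.
Finally, the selection theorem gives a measurable enumeration of the vertices,
because the enumerations are described by the measurable conditions
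$Ph_j=h_j$, $\int h_j\,d\nu=\norm{h_j}_1=1$ and $\norm{h_j-h_l}_1=2$ for
$j\ne l$.
\end{proof}

\section{An application to interval maps}\label{SBV}

\subsection{Transfer operators}

Let $\var$ denote the total variation on $\R$, and $\var_U$ the variation on
an interval $U$. We realize $\BV$ as the space of right-continuous functions
$f:\R\to\R$ that vanish outside $[0,1)$ and have $\norm f:=\var f<\infty$.
This norm is equivalent to the usual one, and $\sup|f|\le\frac12\norm f$. By
Helly's theorem, $\BV$ is a two-norm space in $L^1[0,1]$. The evaluation
$(f,t)\mapsto f(t)=\lim_nn\int_t^{t+1/n}f$ is jointly measurable.

A \emph{weighted map} consists of a sequence of disjoint, possibly empty, open
intervals $U_j\subseteq(0,1)$, a map $T:\bigcup_jU_j\to(0,1)$ that is
continuous and strictly monotone on each $U_j$, and a real function $g$ that
vanishes outside $\bigcup_jU_j$ and satisfies
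\[
 \Gamma:=\sum_j\var(g\one_{U_j})<\infty.
\]
Its \emph{transfer operator} $\cL$ takes $f\in\BV$ to the right-continuous
version of
\begin{equation}\label{transfer}
 y\mapsto\sum_{t:\,T(t)=y}g(t)f(t).
\end{equation}
If $U\subseteq U_j$ is an open interval, the contribution of $t\in U$ to
\eqref{transfer} has variation
\begin{equation}\label{leibniz}
 \var(gf\one_U)\le\sup_U|f|\,\var(g\one_U)+\sup_U|g|\,\var_Uf.
\end{equation}
Passing to the right-continuous version changes only countably many values and
does not increase the variation. Summing \eqref{leibniz} over $U=U_j$ thus
gives $\norm\cL\le\Gamma$.

Weighted maps can be composed. The composition of $(T,g)$ followed by
$(T',g')$ has intervals $U_j\cap T^{-1}U'_l$, map $T'\circ T$ and weight
$g\cdot(g'\circ T)$. By \eqref{leibniz} with $f=(g'\one_{U'_l})\circ T$, its
constant is at most $\Gamma\Gamma'$. Its transfer operator is $\cL'\cL$,
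because changing $f$ or $g$ on a countable set changes \eqref{transfer} only
on a countable set. Let $\norm g_\infty$ be the essential supremum of $|g|$
for Lebesgue measure. Since $g$ has bounded variation,
$|g|\le\norm g_\infty$ outside a countable set, and hence $\norm g_\infty$ is
submultiplicative under composition.

\subsection{Random maps}

A family $(T_\go,g_\go)$ of weighted maps is \emph{measurable} if the
endpoints of the intervals $U_j(\go)$ are measurable, and $T_\go(t)$ and
$g_\go(t)$ are jointly measurable in $(\go,t)$. (We let $T_\go:=0$ outside the
intervals.) Let $g^{(n)}_\go$ be the weight of the $n$-fold composition, whose
transfer operator is $\cL^n_\go$. If $\E\log^+\Gamma_\go<\infty$, then
Kingman's theorem gives a constant $\theta\in[-\infty,\infty)$ such that,
a.s.,
\begin{equation}\label{theta}
 \theta=\lim_{n\to\infty}\frac1n\log\norm{g^{(n)}_\go}_\infty
 =\lim_{n\to\infty}\frac1n\E\log\norm{g^{(n)}_\go}_\infty.
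\end{equation}

\begin{theorem}\label{TBV}
Let $(T_\go,g_\go)$ be a measurable family of weighted maps such that
$\E\log^+\Gamma_\go<\infty$. Then the conclusions of Theorems \ref{TMET} and
\ref{Tmeas} hold for the operators $\cL_\go$ on $\BV$, and $\kappa=\theta$.
\end{theorem}

For a single map, $e^\kappa$ is the essential spectral radius, which was
studied in \cite{Keller,BK}. For countably many expanding maps with
$g=1/|T'|$, the splitting is due to \cite{FLQ}.

\begin{corollary}\label{CLY}
Suppose in addition that $\bigcup_jU_j(\go)$ has Lebesgue measure $1$, that
$T_\go$ is $C^1$ with non-zero derivative on each $U_j(\go)$, and that
$g_\go=1/|T'_\go|$ there. If $\theta<0$, in particular if
$\E\log\inf|T'_\go|>0$, then the conclusions of Theorem \ref{Tmarkov} hold in
$\BV$.
\end{corollary}

\begin{proof}
By a change of variables, each $\cL_\go$ is Markov, and $\kappa=\theta<0$.
\end{proof}

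No covering or mixing condition is needed here. To prove the theorem we use
two estimates for a single map; the first is the classical approximation by an
operator of finite rank, cf.\ \cite{BK}.

\begin{lemma}\label{Lsingle}
For any weighted map and any $k\ge1$, with $c:=\norm g_\infty$,
\[
 \chi(\cL)\le3c,\qquad V_k(\cL)\ge(c/2)^k.
\]
\end{lemma}

\begin{proof}
Truncating $g$ at $\pm c$ changes it on a countable set only and does not
increase any variation. We may thus assume that $|g|\le c$ everywhere. Let
$v(t):=\var_{(-\infty,t]}g$, a bounded increasing function.

Let $\eps>0$. Discard all but finitely many $U_j$, so that the discarded terms
of $\Gamma$ have sum at most $\eps$; this changes $\cL$ by at most $\eps$ in
norm. Cut the remaining intervals at the finitely many points where $v$ passes
a multiple of $\eps$. We obtain finitely many open intervals $U$ with
$\var_Ug\le\eps$, and hence $\var(g\one_U)\le2c+\eps$. Choose $t_U\in U$, and
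let $R$ be the operator obtained by replacing $f$ by the constant $f(t_U)$ on
each $U$ in \eqref{transfer}. Then $R$ has finite rank, and \eqref{leibniz}
applied to $f-f(t_U)$ gives
\[
 \norm{\cL f-Rf}\le\eps\norm f+(3c+\eps)\sum_U\var_Uf
 \le(3c+2\eps)\norm f.
\]
Hence $\chi(\cL)\le3c$.

For the second estimate, assume $c>0$. The set $\{|g|>3c/4\}$ is uncountable,
so it contains a continuity point $t_0$ of $v$. Choose an open interval
$U\ni t_0$, contained in some $U_j$, with $\var_Ug\le c/6$. Let $f\in\BV$ be
continuous with compact support in $U$, and write $gf=g(t_0)f+(g-g(t_0))f$.
The first term contributes to $\cL f$ a continuous function with variation at
least $\frac34c\norm f$. The second contributes a function with variation at
most
\[
 \tfrac c6\sup|f|+\tfrac c6\norm f\le\tfrac c4\norm f.
\]
Thus $\norm{\cL f}\ge\frac c2\norm f$ on an infinite-dimensional subspace.
\end{proof}

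\begin{proof}[Proof of Theorem \ref{TBV}]
A point $y$ has a preimage in $U_j(\go)$ that is smaller than $u$ if and only
if there are rationals $q,q'\in U_j(\go)$, both smaller than $u$, with
$T_\go(q)<y<T_\go(q')$. Hence the inverse branches have measurable domains and
are jointly measurable in $(\go,y)$. It follows that the sum \eqref{transfer}
is a measurable function of $(\go,f,y)$. So is its limit along $y+1/n$, which
is $\cL_\go f(y)$. By Fubini's theorem,
$(\go,f)\mapsto\int(\cL_\go f)\psi\,dy$ is measurable for each
$\psi\in L^\infty[0,1]$. Thus $(\go,f)\mapsto\cL_\go f$ is measurable. Since
$\norm{\cL_\go}\le\Gamma_\go$, Theorems \ref{Tmeas} and \ref{TMET} apply.

Now apply Lemma \ref{Lsingle} to $\cL^n_\go$. The second estimate gives
$\gL_k\ge k\theta$ for every $k$, and thus $\kappa\ge\theta$. The first
estimate and Proposition \ref{Pchi} give
$\kappa\le\frac1n\bigl(\log3+\E\log\norm{g^{(n)}_\go}_\infty\bigr)$ for every
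$n$, and thus $\kappa\le\theta$.
\end{proof}

\begin{example}
Let $T_\go(t)=\xi(\go)t\bmod1$ and $g_\go=1/\xi(\go)$ on the intervals of
monotonicity, where $\xi>0$, $\log\xi$ is integrable and $\E\log\xi>0$. Then
$\Gamma_\go\le2+2/\xi(\go)$ and $\kappa=-\E\log\xi$, so Corollary \ref{CLY}
applies.

Suppose that $\xi$ has a continuous distribution. Then $\cL_\go\one_{[0,1)}$
a.s.\ has a jump at the fractional part of $\xi(\go)$. The elements of a
separable subspace of $\BV$ have all their jumps in one countable set, so
$\cL_\go\one_{[0,1)}$ a.s.\ lies outside any given separable subspace. Hence
neither (A) nor (B) holds, in $\BV$ or in any closed invariant subspace
containing $\one_{[0,1)}$.
\end{example}

\appendix
\section{Subadditive sequences on two-sided intervals}

The following consequence of Kingman's theorem is of a standard type. We
include a proof, since the uniformity in (i) is essential above.

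\begin{lemma}\label{Lking}
Let $f_n:\gO\to[-\infty,\infty)$ be measurable, with $f_0=0$,
$\E f_1^+<\infty$ and $f_{n+m}\le f_n+f_m\circ\gs^n$. Let
$\gL:=\inf_{n\ge1}\E f_n/n$ and $f(s,t):=f_{t-s}(\gs^s\go)$. Then the
following hold a.s.
\begin{enumerate}
\item For every real $L\ge\gL$,
$\max_{(s,t)\in\cW_N}\bigl(f(s,t)-L(t-s)\bigr)=o(N)$.
\item If $\gL>-\infty$, then $f(-N,N)=2N\gL+o(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The maximum is non-negative, and changing $L$ by $\eps$ changes it by at
most $2N\eps$. It thus suffices to consider a fixed rational $L>\gL$. Choose
$m$ with $\E f_m<mL$ and then, by truncation, an integrable $h\ge f_m$ with
$\E h\le mL$. Since $f_1^++|h|$ is integrable,
\[
 u_N:=\max_{|j|\le N}\bigl(f_1^++|h|\bigr)(\gs^j\go)=o(N)\quad\text{a.s.}
\]
Cutting $[s,t]$ at the points of a residue class modulo $m$ gives blocks of
length $m$ and at most $2m$ remaining unit steps. Use subadditivity, and
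average over the $m$ residue classes. This yields
\[
 f(s,t)\le\frac1m\sum_{j=s}^{t-1}h(\gs^j\go)+(2m+1)u_N,\qquad(s,t)\in\cW_N.
\]
By the ergodic theorem for $\gs$ and $\gs^{-1}$, the sum is a.s.\
$(t-s)\E h+o(N)$, uniformly on $\cW_N$.

(ii): The upper bound is contained in (i). Let $\eps>0$. By Kingman's theorem,
there are $n_0$ and a set $G$ of positive probability on which
$f_n\ge n(\gL-\eps)$ for all $n\ge n_0$. By the ergodic theorem, a.s.\ there
is for every large $N$ some $s\in[-2N,-N]$ with $\gs^s\go\in G$. Then, by (i),
\[
 (N-s)(\gL-\eps)\le f(s,-N)+f(-N,N)\le(-N-s)\gL+o(N)+f(-N,N).
\]
Hence $f(-N,N)\ge2N\gL-3N\eps-o(N)$, and we let $\eps\to0$ along a sequence.
\end{proof}

\end{document}
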